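# Borel summability of the 1/N expansion of the quartic O(N) model at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferdinand, Gurau, Perez-Sanchez and Vignes-Tourneret proved that the 1/N expansion of the cumulants of the zero-dimensional quartic O(N) model is Borel summable at small coupling. We prove Borel summability for the lattice model in every dimension, at every positive bare mass and every positive coupling, uniformly in the volume. In dimension zero we also determine the largest open set of complex couplings on which the result holds.

## 1. Introduction

### 1.1 The model

Let $\Lambda$ be a finite set and $A$ a complex symmetric $\Lambda\times\Lambda$ matrix with positive definite real part. For $g>0$ and $\phi_x,J_x\in\mathbb R^N$, put
$$\mathcal Z(J)=\text{const}\int d\phi\,\exp\Big(-\tfrac12\sum_{x,y}A_{xy}\phi_x\cdot\phi_y-\frac g{8N}\sum_x|\phi_x|^4+\sqrt N\sum_xJ_x\cdot\phi_x\Big),$$
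normalised so that $\mathcal Z(0)=1$ at $g=0$. Write
$$\nu=N/2,\qquad \kappa=g/N,\qquad \gamma=\nu\kappa=g/2 .$$
Let $\mathbb E_\kappa$ average over independent centred Gaussians $\sigma_x$ of variance $\kappa$. We identify vectors with diagonal matrices. The Hubbard–Stratonovich transformation gives
$$\mathcal Z(J)=(\det A)^\nu\,\mathbb E_\kappa\Big[\det(A+i\sigma)^{-\nu}e^{\nu\sum R_{xy}J_x\cdot J_y}\Big],\qquad R=(A+i\sigma)^{-1}.$$
This defines the model for $\operatorname{Re}N>0$. Let $\langle\cdot\rangle$ be the normalised average with weight $\det(A+i\sigma)^{-\nu}$. The free energy and the rescaled cumulants are
$$F=\frac{\log\mathcal Z(0)}{N|\Lambda|},\qquad K_k=N^{k-1}\langle R_{x_1y_1};\dots;R_{x_ky_k}\rangle ,$$
where semicolons denote a joint cumulant. The $2k$-th derivative of $N^{-1}\log\mathcal Z$ at $J=0$ is the sum over pairings of $K_k$ times Kronecker deltas. For one site and $A=1$, $K_k$ is the cumulant $\mathfrak K^{2k}$ of [1].

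The scaling relations
$$F(A,g)=F(tA,t^2g),\qquad K_k(A,g)=t^kK_k(tA,t^2g),\tag{1}$$
used with complex $t$, give the analytic continuation in $g$.

As in [1], $f(N)$ is called *Borel summable* if it is holomorphic on a half-plane $\operatorname{Re}N>N_0$ and satisfies there
$$\Big|f(N)-\sum_{j<n}f_jN^{-j}\Big|\le C^{n+1}n!\,|N|^{-n}\qquad(n\ge0).\tag{2}$$
By the Nevanlinna–Sokal theorem [11], $B(t)=\sum f_jt^j/j!$ then continues analytically to a strip around $\mathbb R_+$, and $f(N)=N\int_0^\infty e^{-Nt}B(t)\,dt$ on that half-plane.

### 1.2 Previous results

- Ferdinand, Gurau, Perez-Sanchez and Vignes-Tourneret [1] proved analyticity and Borel summability of the cumulants for one site, with $g$ in a cardioid-like subset of $\{|g|<1/2,\ |\arg g|<\pi\}$.
- Di Pietro, Mariño, Sberveglieri and Serone [2] found by steepest descent that the one-site partition function is Borel summable for $g>0$ and real squared mass.
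- Fröhlich, Mardin and Rivasseau [3] proved Borel summability for the lattice nonlinear σ-model at high temperature. Billionnet and Renouard [4] treated the two-dimensional continuum quartic model in finite volume.
- The large-$N$ results [5, 6, 7] concern integer $N$ and do not give Borel summability. The summability results [8, 9, 10] concern the expansion in the coupling, not in $1/N$.

To my knowledge, no volume-uniform Borel summability in $1/N$ was known for the quartic model at arbitrary mass and coupling.

### 1.3 New results

Write $L_x=\sum_{y\ne x}|A_{xy}|$.

**Theorem 1.** *Fix $q,L,m,g_0>0$. Suppose each row of $A$ has at most $q$ nonzero off-diagonal entries, and*
$$L_x\le L,\qquad \operatorname{Re}A_{xx}\ge L_x+m^2\qquad(x\in\Lambda).$$
*There is $N_0=N_0(q,L,m,g_0)$ such that, for $0<g\le g_0$, $\operatorname{Re}N>0$ and $|N|>N_0$, we have $\mathcal Z(0)\ne0$, and $F$ and every $K_k$ satisfy (2). The constant $C$ depends only on $q,L,m,g_0,k$.*

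*For $A=-\Delta+m^2$ on cubes of $\mathbb Z^d$, with Dirichlet or periodic boundary conditions, $F$ and $K_k$ have infinite-volume limits. These limits are Borel summable for every $d\ge1$, $m>0$ and $g>0$.*

By (1) with $t=e^{-i(\arg g)/2}$, the theorem also covers complex $g$ with $(2d+m^2)\cos(\frac12\arg g)>2d$. For one site it holds uniformly on every sector $0<|g|\le g_0$, $|\arg g|\le\pi-\varepsilon$.

For one site the optimal domain can be found. The Riemann surface of $\sqrt g$ used in [1] is the punctured plane of $b=\sqrt{2/g}$. Write
$$b=2\sinh(z/2),\qquad g=\frac1{\cosh z-1},\qquad z=\alpha+i\beta,\quad|\beta|<\pi .$$
This maps the strip conformally onto the $b$-plane minus the rays $\pm i[2,\infty)$. Within the strip define
$$\Omega=\{\alpha>0\}\cup\{|\beta|+\cosh\alpha\,|\sin\beta|<\pi\},\qquad \Xi=\{\alpha<0,\ |\beta|+\cosh\alpha\,|\sin\beta|>\pi\}.$$

**Theorem 2.** *Consider one site with $A=1$.*

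*(a) If $|\arg g|<\pi$ and $\operatorname{Re}N>0$, then $\mathcal Z(0)\ne0$, and $F$ and all $K_k$ equal the Borel sums of their $1/N$ expansions.*

*(b) All $K_k$, and every branch of $F$, are Borel summable locally uniformly in $z\in\Omega\setminus\{0\}$.*

*(c) If $z\in\Xi$, every $K_k$ has poles with $\operatorname{Re}N$ arbitrarily large, so it is not Borel summable.*

In the $b$-plane, $\Xi$ is dense in the complement of $\Omega$. Hence no larger open set has property (b). The set $\Omega$ contains the whole cut $g$-plane ($\alpha>0$), both sides of the half-line $g<-1/2$ ($\alpha=0$), and the double-well model ($z<0$).

Theorem 1 is the main result. For purely imaginary $N$, the random-walk representation [12] shifts the masses only by imaginary amounts, and these shifts form a group. A compactness argument and a Liouville theorem on that group give a volume-uniform estimate at any coupling (§3). The two-constants theorem carries it to $\operatorname{Re}N>0$ (§4), and the Schwinger–Dyson equations then give (2) (§§5–6). The constants are not explicit, and no continuum limit is claimed.

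Theorem 2 uses classical WKB methods [15]. See [16] for general Borel summability results for WKB solutions.

## 2. Preliminaries

By (1) we may take $m^2=5$. Call $A$ *admissible* if it satisfies the hypotheses of Theorem 1 with this value. Principal submatrices of admissible matrices are admissible. Unless stated otherwise, constants depend only on $q,L,g_0,k$.

We write $\|\cdot\|$ for the supremum of the moduli of the entries, $\|\cdot\|_{\rm op}$ for the operator norm on $\ell^\infty$, and $|t|=\sum_x|t_x|$. Inequalities for vectors are entrywise.

### 2.1 Random walks

Let $H$ be a complex symmetric matrix on a finite or countable set, whose off-diagonal part obeys the bounds $q$ and $L$. Its *margin* is $\inf_x(\operatorname{Re}H_{xx}-\sum_{y\ne x}|H_{xy}|)$.

For a walk $x=\omega_0,\dots,\omega_p=y$ with consecutive sites distinct, and times $s_0,\dots,s_p\ge0$, put
$$\ell=\sum_is_ie_{\omega_i},\qquad d\mu^H_{xy}=\prod_{i=1}^p(-H_{\omega_{i-1}\omega_i})\prod_{i=0}^pe^{-s_iH_{\omega_i\omega_i}}\,ds_i .$$
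Integrals against $\mu^H_{xy}$ include the sum over walks. If $H+w$ has positive margin, the Neumann series gives
$$(H+w)^{-1}_{xy}=\int e^{-w\cdot\ell}\,d\mu^H_{xy}.\tag{3}$$
On a countable set we take (3) as the definition of the inverse. If $H$ has margin at least $a+1$, integrating out the times gives
$$\sum_y\int_{p\text{ steps}}e^{a|\ell|}\,|d\mu^H_{xy}|\le\theta^p,\qquad\theta=\frac L{L+1}.\tag{4}$$
If $H$ has margin at least $a>0$, then
$$\|H^{-1}\|_{\rm op}\le1/a,\qquad\operatorname{Re}(H^{-1})_{xx}\ge0.\tag{5}$$
On finite sets, (5) follows from diagonal dominance and positivity of the Hermitian part of $H$. On countable sets it follows by exhaustion.

### 2.2 The large-N equation

Let $V=\{\gamma\in\mathbb C:\operatorname{dist}(\gamma,[0,g_0/2])<1\}$. The next argument follows Helton, Rashid Far and Speicher [14].

**Lemma 3.** *Let $A'$ have margin at least $3$, and let $\gamma\in\overline V$. The equation*
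$$v=\gamma\operatorname{diag}(A'+v)^{-1}$$
*has exactly one solution $v\in\ell^\infty$ with $\inf\operatorname{Re}v>-1$. It satisfies $\operatorname{Re}v\ge-\frac12$ and $\|v\|\le|\gamma|/2$.*

*Proof.* Put $T(w)=\gamma\operatorname{diag}(A'+w)^{-1}$. If $\operatorname{Re}w\ge-1$, then (5) gives $\operatorname{Re}T(w)\ge-\frac12$ and $\|T(w)\|\le|\gamma|/2$. So $T$ maps the bounded domain $\{\inf\operatorname{Re}w>-1,\ \|w\|<g_0+2\}$ holomorphically into a subset at positive distance from its complement. By the Earle–Hamilton theorem [13], such a map has a unique fixed point, and its iterates converge to it. ∎

For $A'=A+\lambda$, call the solution $v(\lambda)$. As a bounded limit of holomorphic iterates, it is holomorphic for $\operatorname{Re}\lambda>-2$ and $\gamma\in V$. Cauchy's estimate gives
$$\|v(\lambda)-v(\lambda')\|\le C\|\lambda-\lambda'\|\qquad(\operatorname{Re}\lambda,\operatorname{Re}\lambda'\ge-\tfrac32).\tag{6}$$

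### 2.3 Variable masses

We now treat $\gamma$ and $\kappa$ as independent complex parameters, with $\nu=\gamma/\kappa$. Let $U=\{\lambda\in\mathbb C^\Lambda:\operatorname{Re}\lambda\ge-1\}$. Let $U^*$ be its compactification, in which each $\lambda_x$ may also equal $\infty$.

For a polynomial $X$ in the entries of $R=(A+\lambda+i\sigma)^{-1}$, put
$$Z_X(\lambda)=\mathbb E_\kappa\big[\det(A+\lambda+i\sigma)^{-\nu}X\big],\qquad\widehat Z_X=Z_X\prod_x(A_{xx}+\lambda_x)^\nu .$$
Write $Z=Z_1$ and $\langle X\rangle=Z_X/Z$.

**Lemma 4.** *$\widehat Z_X$ extends continuously to $\lambda\in U^*$, $\gamma\in\mathbb C$, $\operatorname{Re}\kappa\ge0$, $\kappa\ne0$. It is holomorphic in $(\lambda,\gamma)$ near $U\times\mathbb C$, and in $\kappa$ for $\operatorname{Re}\kappa>0$. Setting $\lambda_x=\infty$ in $\widehat Z$ deletes the site $x$. In particular $\widehat Z(\infty,\dots,\infty)=1$, so $Z\not\equiv0$ on $U$.*

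*Proof.* Let $a_x=A_{xx}+\lambda_x$, and let $A^\circ$ be the off-diagonal part of $A$. The integrand of $\widehat Z_X$ is
$$\prod_x(1+i\sigma_x/a_x)^{-\nu}\,\det\big(1+(a+i\sigma)^{-1}A^\circ\big)^{-\nu}X .$$
The powers are defined by principal logarithms and by the series for $\operatorname{tr}\log$. For $\operatorname{Re}\lambda>-2$ we have $\|(a+i\sigma)^{-1}A^\circ\|_{\rm op}\le\theta$ and $|1+i\sigma_x/a_x|^{\pm1}\le1+|\sigma_x|$.

Hence the integrand and all its $\sigma$-derivatives are continuous up to $a_x=\infty$, where the site $x$ drops out. They are $O((1+|\sigma|)^P)$ uniformly in $\lambda$ and locally uniformly in $\nu$, with $P$ independent of the order of the derivative. These constants may depend on $\Lambda$.

The operator $(1+\sigma\cdot\sigma)^{-1}(1-\kappa\,\sigma\cdot\nabla_\sigma)$ fixes $e^{-\sigma\cdot\sigma/2\kappa}$. Each integration by parts with it gains one power of decay. After enough integrations, dominated convergence proves all the claims. ∎

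Suppose $Z$ has no zero on $U$. Put
$$G=\langle R\rangle,\qquad u=-\kappa\nabla_\lambda\log Z=\gamma\operatorname{diag}G .$$
For $\ell\ge0$ and $\operatorname{Re}\kappa>0$, a contour shift gives
$$\mathbb E_\kappa[e^{-i\sigma\cdot\ell}\det(A+\lambda+i\sigma)^{-\nu}]=e^{-\kappa\ell\cdot\ell/2}Z(\lambda+\kappa\ell).$$
Combining this with (3), and writing $\ell=\ell_1+\dots+\ell_k$, we get
$$\Big\langle\prod_{j=1}^kR_{x_jy_j}\Big\rangle=\int\exp\Big(-\frac\kappa2\,\ell\cdot\ell-\int_0^1\ell\cdot u(\lambda+s\kappa\ell)\,ds\Big)\prod_jd\mu^{A+\lambda}_{x_jy_j}(\ell_j).\tag{7}$$
Before division by $Z(\lambda)$, this identity extends by continuity to $\operatorname{Re}\kappa=0$, because $Z$ grows at most polynomially on $U$. So (7) holds there too.

Define
$$M=M(A,\gamma,\kappa)=\sup_{\lambda\in U}\|u(\lambda)-v(\lambda)\|,$$
with $M=\infty$ if $Z$ has a zero on $U$. By (4) and (7),
$$M\le\tfrac14\quad\Longrightarrow\quad\operatorname{Re}u\ge-\tfrac34\quad\text{and}\quad\Big|\Big\langle\prod_{j=1}^kR_{x_jy_j}\Big\rangle\Big|\le(L+1)^k\quad\text{on }U.\tag{8}$$

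## 3. An a priori estimate for imaginary κ

Write $\mathbb R^{(I)}$ for the finitely supported real vectors on a countable set $I$, with the norm $|t|$.

**Lemma 5 (Liouville theorem).** *Let $A',\gamma,v$ be as in Lemma 3, on the index set $I$, and let $H=A'+v$. Define*
$$D_xh(t)=\gamma\int\big(h(t+\ell)-h(t)\big)\,d\mu^H_{xx}.$$
*If $h:\mathbb R^{(I)}\to\mathbb C$ is bounded and uniformly continuous, and $\partial h/\partial t_x=-D_xh$ for all $x$, then $h$ is constant.*

*Proof.* By (4), the $D_x$ are uniformly bounded in the supremum norm. They commute with each other and with translations. So the solutions form a Banach space $\mathcal H$, invariant under all these operators.

On $\mathcal H$, translation by $t$ equals $e^{-t\cdot D}$, and it is an isometry for every real $t$. Therefore
$$D_x=\gamma\int(e^{-\ell\cdot D}-1)\,d\mu^H_{xx},$$
with convergence in operator norm.

Let $\chi$ be a character of the commutative unital Banach algebra generated by the $D_x$ on $\mathcal H$. Put $w_x=\chi(D_x)$, so that $w\in\ell^\infty$. Since $|e^{-sw_x}|\le1$ for all real $s$, each $w_x$ is purely imaginary. Applying $\chi$ to the last display and using (3) gives
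$$v+w=\gamma\operatorname{diag}(A'+v+w)^{-1}.$$
Uniqueness in Lemma 3 forces $w=0$. Thus each $D_x$ has spectral radius zero.

We finish with a classical argument of Gelfand. The entire function $s\mapsto e^{-sD_x}$ has exponential type zero and is bounded on $\mathbb R$. By the Phragmén–Lindelöf principle it is constant. So all translations act trivially on $\mathcal H$. ∎

**Proposition 6.** *There is $\delta\in(0,\frac14]$ such that, for all admissible $A$, all $\gamma\in V$ and all $\kappa\in i\mathbb R\setminus\{0\}$,*
$$M\le\delta\quad\Longrightarrow\quad M\le|\kappa|/\delta .$$

*Proof.* Otherwise there is a sequence of data with $M\to0$ and $|\kappa|/M\to0$. We suppress its index.

**Step 1: $u$ oscillates on the scale $\kappa$.** Put
$$\mathrm{osc}=\sup\{\|u(\lambda+s\kappa e_y)-u(\lambda)\|:\lambda\in U,\ y\in\Lambda,\ 0\le s\le1\}.$$
By (6), $\mathrm{osc}\le2M+C|\kappa|$. For a walk with $p$ steps and $0\le s\le1$, the vector $s\ell$ is a sum of at most $p+1+|\ell|$ vectors $s'e_y$ with $0\le s'\le1$. Hence
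$$\|u(\lambda+s\kappa\ell)-u(\lambda)\|\le(p+1+|\ell|)\,\mathrm{osc}.$$

Fix $\lambda\in U$ and put $\rho=u(\lambda)-\gamma\operatorname{diag}(A+\lambda+u(\lambda))^{-1}$. Compare (7) for $k=1$ with (3) for $w=u(\lambda)$. Both exponents have real part at most $|\ell|$, so by (4),
$$|\rho_x|\le|\gamma|\int\big(|\kappa||\ell|^2+|\ell|(p+1+|\ell|)\,\mathrm{osc}\big)e^{|\ell|}\,|d\mu^{A+\lambda}_{xx}|\le C(|\kappa|+\mathrm{osc})\to0 .$$
The vector $u(\lambda)-\rho$ solves the equation of Lemma 3 with $A'=A+\lambda+\rho$. Therefore $u(\lambda)=\rho+v(\lambda+\rho)$, and (6) gives $M\le C(|\kappa|+\mathrm{osc})$.

Since $|\kappa|=o(M)$, there are a constant $c>0$, sites $x_*,y$, a point $\lambda_*\in U$ and $s_*\in[0,1]$ such that
$$|u_{x_*}(\lambda_*+s_*\kappa e_y)-u_{x_*}(\lambda_*)|\ge cM.\tag{9}$$

**Step 2: linearisation.** As $\kappa$ is imaginary, $\lambda(t)=\lambda_*+\kappa t$ lies in $U$ for every $t\in\mathbb R^\Lambda$. Define
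$$h(t)=\frac1M\int_0^{s_*}(u_y-v_y)\big(\lambda(t+se_y)\big)\,ds .$$
Then $|h|\le1$. Since $u$ is a gradient, (6) gives
$$\frac{\partial h}{\partial t_x}(t)=\frac{u_x(\lambda(t+s_*e_y))-u_x(\lambda(t))}M+O\Big(\frac{|\kappa|}M\Big).\tag{10}$$
So eventually $h$ is $3$-Lipschitz, and $|\partial_{t_{x_*}}h(0)|\ge c/2$ by (9).

Put $H=A+\lambda_*+v(\lambda_*)$. Formula (7) reads $u_x(\lambda(t))=\gamma\int e^{\Theta(t,\ell)}d\mu^H_{xx}$, where
$$\Theta(t,\ell)=-\kappa\,t\cdot\ell-\frac\kappa2\,\ell\cdot\ell-\int_0^1\ell\cdot\big[u(\lambda(t+s\ell))-v(\lambda_*)\big]\,ds .$$
By (6), $\Theta\to0$ uniformly for bounded $|t|$ and $|\ell|$. The closed form $u\cdot dt$ integrates to zero around the parallelogram with sides $\ell$ and $s_*e_y$. Therefore
$$\Theta(t+s_*e_y,\ell)-\Theta(t,\ell)=-M\big(h(t+\ell)-h(t)\big)+O(|\kappa||\ell|).$$

We also have $|e^\Theta d\mu^H_{xx}|\le e^{|\ell|}|d\mu^{A+\lambda_*}_{xx}|$. So the integrand of the difference quotient in (10) is dominated by $Ce^{2|\ell|}|d\mu^{A+\lambda_*}_{xx}|$. By (4) with $a=3$, large $|\ell|$ contribute uniformly little. We conclude that, uniformly in $x$ and for bounded $|t|$,
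$$\frac{\partial h}{\partial t_x}(t)=-\gamma\int\big(h(t+\ell)-h(t)\big)\,d\mu^H_{xx}+o(1).\tag{11}$$

**Step 3: the limit.** Consider the graph of nonzero off-diagonal entries of $A$, and restrict $t$ to the connected component of $x_*$. Label this component by $1,2,\dots$ in breadth-first order, with $x_*=1$. The neighbours of $j$ then have labels at most $qj+1$. Treat unused labels as isolated sites with $H_{jj}=\infty$ and $v_j=0$, on which $h$ does not depend.

Pass to a subsequence along which the following all converge:

- $\gamma$, each $v_j(\lambda_*)$, and each off-diagonal entry of $H$;
- each $H_{jj}$, in $\mathbb C\cup\{\infty\}$;
- $h$, pointwise on $\mathbb R^{(\mathbb N)}$, to a bounded Lipschitz function $h_\infty$ (by Arzelà–Ascoli).

Let $I$ be the set of labels for which $H_{jj}$ has a finite limit.

By (4), we may take the limit in (11) one walk at a time. For a walk inside $I$, use dominated convergence. A walk that visits some $j\notin I$ contributes $o(1)$. Indeed, integration by parts in its holding time at $j$ gives $\int_0^\infty e^{-sH_{jj}}f(s)\,ds=O(1/|H_{jj}|)$ for bounded Lipschitz $f$.

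In the same way, the equation $v=\gamma\operatorname{diag}H^{-1}$ passes to the limit on $I$, and the limit of $H-v$ has margin at least $4$.

Integrating (11) along coordinate lines shows that the restriction of $h_\infty$ to $\mathbb R^{(I)}$ satisfies the hypotheses of Lemma 5. It is therefore constant. Hence the right side of (11) at $x=1$, $t=0$ tends to zero, whether or not $1\in I$. This contradicts $|\partial_{t_1}h(0)|\ge c/2$. ∎

## 4. A volume-independent zero-free region

**Lemma 7.** *Fix $\kappa\neq0$ with $\operatorname{Re}\kappa\ge0$, a number $\delta>0$, and a connected open set $W$ with $0\in W\subset V$. Suppose that $M\le\delta$ implies $M\le\delta/2$, for all admissible $A$ and all $\gamma\in W$. Then $M\le\delta/2$ for all of them.*

*Proof.* We use induction on $|\Lambda|$. By the induction hypothesis and Lemma 4, $\widehat Z$ has no zero on $U^*\setminus U$. The set $E=\{\gamma\in W:M\le\delta\}$ contains $0$, where $Z=1$ and $u=v=0$.

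The set $E$ is open. At a point of $E$, $\widehat Z$ has no zero on the compact set $U^*$. So $u$ is continuous in $\gamma$ near that point, uniformly in $\lambda$. The same holds for $v$ by Cauchy's estimate. Since $M\le\delta/2$ at the point, $M\le\delta$ nearby.

The set $E$ is closed in $W$. On $E$ the bound on $u$ gives
$$|Z(\lambda)|\le e^{(C+\delta)|\lambda-\lambda'|/|\kappa|}\,|Z(\lambda')|\qquad(\lambda,\lambda'\in U).$$
This persists at a limit point. As $Z\not\equiv0$, it has no zero on $U$ there, and $M\le\delta$ follows by pointwise convergence. Thus $E=W$. ∎

**Proposition 8.** *There is a connected open neighbourhood $V'$ of $[0,g_0/2]$ such that $M\to0$ as $\kappa\to0$ in $\operatorname{Re}\kappa>0$, uniformly in admissible $A$ and $\gamma\in V'$.*

*Proof.* Proposition 6 and Lemma 7 give
$$M\le|\kappa|/\delta\qquad(\gamma\in V,\ \kappa\in i\mathbb R,\ 0<|\kappa|\le\delta^2/2).\tag{12}$$
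By (8), $M\le\frac14$ implies $M\le(L+2)|\gamma|$. So Lemma 7 also gives, with $\gamma_1=1/(8L+16)$,
$$M\le\tfrac18\qquad(|\gamma|<\gamma_1,\ \operatorname{Re}\kappa\ge0,\ \kappa\ne0).\tag{13}$$

Let $\zeta\mapsto\gamma(\zeta)$ map the unit disc conformally onto $V$, with $\gamma(0)=0$. Choose $0<r_0<r_1<1$ so that $|\gamma(\zeta)|<\gamma_1$ for $|\zeta|\le r_0$, and so that $V'=\gamma(\{|\zeta|<r_1\})$ contains $[0,g_0/2]$. For $\lambda\in U$ expand
$$u_x-v_x=\sum_{j\ge0}a_j(\kappa)\zeta^j .$$
By (13), $a_j$ is holomorphic for $\operatorname{Re}\kappa>0$, continuous up to $i\mathbb R\setminus\{0\}$, and bounded by $r_0^{-j}$. By (12), $|a_j(\kappa)|\le|\kappa|/\delta$ for small imaginary $\kappa$.

Given a small $\kappa$ with $\operatorname{Re}\kappa>0$, consider the right half-disc of radius $\eta=|\kappa|^{1/2}$. Seen from $\kappa$, its arc has harmonic measure $\tau=O(\eta)$. The two-constants theorem gives
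$$|a_j(\kappa)|\le(\eta/\delta)^{1-\tau}\,r_0^{-j\tau}.$$
The boundary point $0$ can be ignored because $a_j$ is bounded. For small $\eta$, the series therefore converges uniformly for $|\zeta|\le r_1$ and $\lambda\in U$, and its sum is $O(\sqrt\eta)$.

This continues $u$ holomorphically to a bounded function $\tilde u$ of $\gamma\in V'$. The identity $\kappa\nabla Z=-\tilde uZ$ persists by analytic continuation. As $Z\not\equiv0$ and $U$ is convex, $Z$ has no zero on $U$. Hence $u=\tilde u$ and $M=O(\sqrt\eta)$. ∎

## 5. Factorial remainder bounds

Let $\mathbb B_r=\{\|\lambda\|<r\}$. Let $\kappa$ range over a set $S$ that is either a right half-disc or a disc $\{\operatorname{Re}(1/\kappa)>\text{const}>0\}$. For a matrix function $Y$, put $(\partial Y)_{xy}=\partial Y_{xy}/\partial\lambda_x$. Cauchy's estimate gives the dimension-free bound
$$\sup_{\mathbb B_{r-\eta}}\|\partial Y\|\le\eta^{-1}\sup_{\mathbb B_r}\|Y\|.\tag{14}$$

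Call a function $f(\lambda,\kappa)$, holomorphic in $\lambda$, *Gevrey* if there are $r,C>0$ with the following property. For each $n\ge1$ there is a holomorphic function $f_{[n]}$ on $\mathbb B_r\times\{|\kappa|<1/(Cn)\}$, bounded by $C$, such that
$$\|f-f_{[n]}\|\le C(Cn|\kappa|)^n$$
on this domain whenever $\kappa\in S$. Sums, entrywise products and $\lambda$-derivatives of Gevrey functions are Gevrey.

For $j<n$, the $j$-th Taylor coefficient $f_j$ of $f_{[n]}$ in $\kappa$ does not depend on $n$, and $\|f_j\|\le C(Cn)^j$. It follows that
$$\Big\|f-\sum_{j<n}f_j\kappa^j\Big\|\le4C(2Cn|\kappa|)^n\qquad(\kappa\in S,\ |\kappa|<1/C).\tag{15}$$
If $2Cn|\kappa|\le1$, this comes from the Taylor tail of $f_{[n]}$. Otherwise bound each term separately, using $\|f\|\le2C$. Since $n^n\le e^nn!$, (15) is an estimate of type (2).

**Lemma 9.** *Let $f$ be Gevrey with $f_0=0$. Let $\Phi(\lambda,a,E)$ be holomorphic and bounded for $\|\lambda\|,\|a\|,\|E\|<r$. Suppose $Y$ is bounded, holomorphic in $\lambda$, and satisfies $Y=\Phi(\lambda,f,\kappa\partial Y)$ on $\mathbb B_r$ for small $\kappa\in S$. Then $Y$ is Gevrey, with constants depending only on those in the hypotheses.*

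*Proof.* Shrink $r$ so that $\Phi$ is Lipschitz and the $f_{[n]}$ are defined on $\mathbb B_r$. Fix $n$. Put $Y^0=0$ and $Y^{j+1}=\Phi(\lambda,f_{[n]},\kappa\partial Y^j)$, where $Y^j$ is considered on the ball of radius $r(1-j/2n)$.

Schwarz's lemma and (14) bound the last two arguments of $\Phi$ by $Cn|\kappa|$. So $Y^1,\dots,Y^n$ are defined, holomorphic and uniformly bounded for $|\kappa|<1/(C'n)$, with $C'$ large. For $\kappa\in S$, the errors $e_j=\sup_\lambda\|Y-Y^j\|$ satisfy
$$e_{j+1}\le C\sup_\lambda\|f-f_{[n]}\|+Cn|\kappa|\,e_j .$$
Hence $Y_{[n]}=Y^n$ has the required properties on $\mathbb B_{r/2}$. ∎

We next derive the Schwinger–Dyson equations. Gaussian integration by parts in $(A+\lambda+i\sigma)R=1$ gives
$$(A+\lambda)Z_{RX}-\kappa\,\partial Z_{RX}=Z_X\mathbf 1 .$$
Take $X=\exp\sum_js_jX_j$, where the $X_j$ are entries of $R$ and the $s_j$ are commuting formal variables with $s_j^2=0$. With $G^s=Z_{RX}/Z_X$, the identity becomes
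$$(A+\lambda-\kappa\nabla\log Z_X)\,G^s-\kappa\,\partial G^s=\mathbf 1 .$$
Let $c_I$ be the joint cumulant of $(X_j)_{j\in I}$. Let $G^I_{xy}$ be the joint cumulant of $R_{xy}$ and $(X_j)_{j\in I}$. Comparing coefficients gives
$$(A+\lambda+u)G=\mathbf 1+\kappa\,\partial G\tag{16}$$
and, for $I\ne\emptyset$,
$$(A+\lambda+u)G^I=\kappa\,\partial G^I+\kappa\sum_{\emptyset\ne I'\subseteq I}(\nabla c_{I'})\,G^{I\setminus I'}.\tag{17}$$

The next proposition uses only (16), (17) and $u=\gamma\operatorname{diag}G$. It does not require $A$ to be admissible.

**Proposition 10.** *Assume the following on $\mathbb B_r\times S$.*

1. *$Z\ne0$, and the moments of $R$ of each order are bounded.*
2. *$u\to v$ uniformly as $\kappa\to0$.*
3. *$v(\lambda)$ is holomorphic and $v=\gamma\operatorname{diag}R^0$, where $R^0=(A+\lambda+v)^{-1}$ is bounded in $\|\cdot\|_{\rm op}$.*

*Then $\kappa^{1-k}\langle R_{x_1y_1};\dots;R_{x_ky_k}\rangle$ is Gevrey. The constants depend only on $k$, $r$, a bound on $|\gamma|$, the assumed bounds, and the rate of convergence.*

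*Proof.* Put $Q=G-R^0$ and $E=\kappa\partial G$. By (16), $Q=R^0(E-(u-v)G)$, which tends to zero uniformly on $\mathbb B_{r/2}$. Since $u-v=\gamma\operatorname{diag}Q$,
$$Q+\gamma R^0(\operatorname{diag}Q)R^0=R^0E-\gamma R^0(\operatorname{diag}Q)\,Q.\tag{18}$$

The diagonal of the left side is $(1+\Pi)\operatorname{diag}Q$, where $\Pi_{xy}=\gamma R^0_{xy}R^0_{yx}$. Differentiating the equation for $v$ gives $(1+\Pi)(1+v')=1$. The Jacobian $v'$ is bounded in $\|\cdot\|_{\rm op}$ on $\mathbb B_{r/2}$ by Cauchy's estimate. So the linear map on the left of (18) has a uniformly bounded inverse for $\|\cdot\|$: first solve for $\operatorname{diag}Q$, then for $Q$.

The quadratic term comes from a bounded bilinear map for the same norm. By the contraction principle, (18) has a unique small solution for small $E$, holomorphic in $(\lambda,E)$. Hence $G=\Phi(\lambda,\kappa\partial G)$ with $\Phi$ holomorphic and bounded. Lemma 9, with $f=0$, proves the case $k=1$.

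Now let $|I|=k-1\ge1$ and $Y=\kappa^{1-k}G^I$. By (17) and induction,
$$Y=\big(1+R^0(u-v)\big)^{-1}R^0\,(W+\kappa\,\partial Y),$$
with $W$ Gevrey. The moment bounds give $Y=O(|\kappa|^{1-k})$. Using this equation $k-1$ times, with (14) on shrinking balls, shows that $Y$ is bounded. Now apply Lemma 9 with $f=(u-v,\ W-W_0)$. ∎

## 6. Proof of Theorem 1

By Proposition 8 there is $\kappa_1>0$ such that $M\le\frac14$ for $\gamma\in V'$ and $\kappa\in S=\{\operatorname{Re}\kappa>0,\ |\kappa|<\kappa_1\}$. Put $N_0=g_0/\kappa_1$. Then $\mathcal Z(0)\neq0$ in the stated region.

By (5), (8) and Proposition 8, the hypotheses of Proposition 10 hold on $\mathbb B_1\times S$, uniformly in $A$ and $\gamma\in V'$. The cumulants are bounded on $S$ by (8), so (15) extends to all of $S$ after increasing the constants. Since $\kappa=g/N$ and
$$K_k=g^{k-1}\kappa^{1-k}\langle R_{x_1y_1};\dots;R_{x_ky_k}\rangle\big|_{\lambda=0},$$
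this proves (2) for $K_k$.

For the free energy, the heat equation at fixed $\nu$ gives
$$\partial_\kappa Z=-\tfrac12\sum_x\partial^2_{\lambda_x}Z=-\tfrac12\nu(\nu+1)\sum_xZ_{R_{xx}^2}.$$
Therefore
$$F=-\frac18\Big(1+\frac2N\Big)\frac1{|\Lambda|}\sum_x\int_0^g\langle R_{xx}^2\rangle_{g'}\,dg'.\tag{19}$$
The integrand satisfies (2) uniformly in $g'$ and $x$. Hence so does $F$.

It remains to take the infinite-volume limit. Fix $\kappa\in S$ and $\gamma\in V'$. Consider pairs of admissible systems $(A,\lambda)$ and $(A',\lambda')$, with $\operatorname{Re}\lambda,\operatorname{Re}\lambda'\ge-1$, that coincide on the graph ball of radius $r$ about a site $x$. Let $e(r)$ be the supremum of $|u_x(\lambda)-u'_x(\lambda')|$ over all such pairs. It is bounded and nonincreasing.

Splitting (7) into walks with at most $p$ steps and the rest gives
$$e(r+p)\le C|\gamma|\,e(r)+C\theta^p .$$
So $e(r)\to0$ when $|\gamma|$ is small. Along any sequence of pairs with $r\to\infty$, the differences $u_x-u'_x$ are holomorphic and uniformly bounded in $\gamma\in V'$. By Vitali's theorem they tend to zero on all of $V'$. Thus $e(r)\to0$ for every $\gamma\in V'$.

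By (4) and (7), every moment has the same locality property. Hence the $K_k$ converge as the cubes increase to $\mathbb Z^d$. So does $F$, by (19) and dominated convergence, because the fraction of sites within a fixed distance of the boundary tends to zero. The limits are holomorphic by Montel's theorem. The uniform bounds (2) pass to the limit along a subsequence on which all the coefficients converge. ∎

## 7. Proof of Theorem 2

Apply (1) with $t=b$, so that $A=b$, $\gamma=1$ and $\kappa=1/\nu$. For $\operatorname{Re}\nu>0$ define the entire functions of $b$
$$I_j(b)=\int_0^\infty r^{\nu+j-1}e^{-\nu(br+r^2/2)}\,dr .$$
Euler's integral for $(b+i\sigma)^{-\nu-j}$ gives
$$\mathcal Z(0)=\frac{(b\nu)^\nu I_0}{\Gamma(\nu)},\qquad\langle R^j\rangle=\frac{\nu^j\,\Gamma(\nu)}{\Gamma(\nu+j)}\frac{I_j}{I_0},\qquad K_k=b^kN^{k-1}\langle R;\dots;R\rangle.\tag{20}$$
These formulas hold first for $b,\nu>0$, and then provide the continuation to all $b\ne0$ and $\operatorname{Re}\nu>0$. Equations (16) and (17) persist, with $b+\lambda$ in place of $b$. Differentiation and integration by parts give
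$$I_j'=-\nu I_{j+1},\qquad I_{j+2}+bI_{j+1}=(1+j/\nu)I_j.\tag{21}$$

### Part (a)

Let $\operatorname{Re}b>0$ and $b_t=b+t/\nu$. By (21),
$$\frac d{dt}\big(|I_0(b_t)|^2-|I_1(b_t)|^2\big)=-2\operatorname{Re}(b_t)\,|I_1(b_t)|^2 .$$
Both $I_0(b_t)$ and $I_1(b_t)$ tend to zero as $t\to\infty$. Also $I_1\not\equiv0$. Hence $|I_0(b)|>|I_1(b)|$, so $\mathcal Z(0)\ne0$.

Thus $F$ and $K_k$ are holomorphic on $\operatorname{Re}N>0$. Theorem 1 gives (2) there for large $|N|$. For any $\varepsilon>0$, the rest of the half-plane $\operatorname{Re}N\ge\varepsilon$ is compact. So (2) holds on that whole half-plane with a larger constant. The Nevanlinna–Sokal theorem gives (a).

### WKB solutions

Put $\mu=\nu-\frac12$ and $\tilde b=b\sqrt{\nu/\mu}$, and assume $\operatorname{Re}\mu>0$. By (21), $e^{-\nu b^2/4}I_0(b)=\psi(\tilde b)$, where $\psi$ solves
$$\psi''(b)=\mu^2(1+b^2/4)\,\psi(b).\tag{22}$$
Allow all $z\in\mathbb C$ in $b=2\sinh(z/2)$, and put
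$$\xi=\tfrac12(z+\sinh z-i\pi),\qquad w=\frac{d\xi}{db}=\cosh(z/2),$$
so that $w^2=1+b^2/4$. We use three connected open sets:
$$\Omega_1=\Omega,\qquad\Omega_2=\Big\{\alpha<0,\ |\beta-\pi|<\pi,\ \cosh\alpha\,\frac{\sin(\beta-\pi)}{\beta-\pi}>1\Big\},\qquad\Omega_3=\Omega+2\pi i .$$
The part of $\Omega_2$ with $\beta<\pi$ is $\Xi_+=\Xi\cap\{\beta>0\}$.

The curves on which $\operatorname{Im}\xi$ is constant and $\operatorname{Re}\xi$ increases are the trajectories of
$$\dot\alpha=1+\cosh\alpha\cos\beta,\qquad\dot\beta=-\sinh\alpha\sin\beta .$$
Each $\Omega_i$ is forward invariant, and trajectories starting in a compact subset stay away from the zeros of $w$:

- In $\Omega_1$, the quantity $|\beta|+\cosh\alpha\,|\sin\beta|$ is conserved. On the part $\alpha>0$, $|\beta|$ is nonincreasing, and $\dot\alpha>0$ at $\alpha=0$.
- The set $\Omega_3$ is a translate of $\Omega_1$ by a period of the vector field.
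- The boundary of $\Omega_2$ lies in $\{\operatorname{Im}\xi=0\}$. Inside $\Omega_2$, $\operatorname{Im}\xi$ vanishes only on the invariant half-line $\beta=\pi$, where $\xi>0$. The only zero of $w$ in $\overline{\Omega_2}$ is $i\pi$, where $\xi=0$.

For $z\in\Omega_i$ and $s\ge0$, let $z_s$ be the point of its trajectory with $\xi(z_s)=\xi(z)+s$. It is holomorphic in $z$. The substitution $\psi=w^{-1/2}e^{-\mu\xi}\chi$ turns (22) into
$$\chi_{\xi\xi}-2\mu\chi_\xi=P\chi,\qquad P=w^{-1/2}(w^{1/2})_{\xi\xi}.$$
Here $P=O(|\xi|^{-2})$ as $|\alpha|\to\infty$. A solution is given by the Volterra equation
$$\chi(z)=1+\int_0^\infty\frac{1-e^{-2\mu s}}{2\mu}\,(P\chi)(z_s)\,ds .$$
The kernel is bounded by $1/|\mu|$. Iteration therefore gives a holomorphic solution with
$$|\chi-1|\le\exp\Big(|\mu|^{-1}\int_0^\infty|P(z_s)|\,ds\Big)-1.$$
We obtain entire solutions $\psi_1,\psi_2,\psi_3$ of (22), holomorphic in $\mu$, such that
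$$\psi_i(b(z))=w^{-1/2}e^{-\mu\xi}\big(1+O(1/\mu)\big)\tag{23}$$
locally uniformly on $\Omega_i$, as $|\mu|\to\infty$ in $\operatorname{Re}\mu>0$. Cauchy's estimate allows us to differentiate (23).

For real $\mu>0$, both $\psi$ and $\psi_1$ tend to zero at $+\infty$, so they are proportional. Their Wronskian then vanishes for all $\operatorname{Re}\mu>0$ by analyticity. Thus
$$I_0(b)=a(\nu)\,e^{\nu b^2/4}\,\psi_1(\tilde b),\tag{24}$$
and $a(\nu)\ne0$ by part (a).

### Part (b)

By (23) and (24), locally uniformly on $\Omega$ and for large $\operatorname{Re}\nu$, we have $I_0\ne0$ and
$$u=\frac{I_1}{I_0}=-\frac b2+w+O(1/\nu)=e^{-z/2}+O(1/\nu).$$
The function $v=e^{-z/2}$ satisfies $v=(b+v)^{-1}$. All moments are bounded, by (20) and (21). Proposition 10 therefore gives (2) for every $K_k$.

For $F$, integrate $\partial_bF=\frac12(1/b-u)$ along a path in $\Omega\setminus\{0\}$ starting at a point $b>0$, where part (a) applies.

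### Part (c)

By complex conjugation it suffices to treat $z\in\Xi_+$. The reflection $z\mapsto2\pi i-z$ fixes $b$ and changes the signs of $\xi$ and $w$. It sends

- $0\in\Omega_1$ into $\Omega_3$;
- $\Xi_+\subset\Omega_2$ into $\Omega_3$;
- $\Omega_2\cap\{\beta>\pi\}$ into $\Omega_1$.

So for each pair $i\ne j$ there is a point $b$ near which $\psi_i$ and $\psi_j$ have the opposite exponentials $e^{\mp\mu\xi}$ in (23). Their Wronskian is independent of $b$. Evaluating it at that point gives $c_{ij}\,\mu\,(1+O(1/\mu))$ with $|c_{ij}|=2$.

By Cramer's rule, $\psi_1=a_2\psi_2+a_3\psi_3$, where $a_2$ and $a_3$ tend to nonzero constants. Hence, locally uniformly on $\Xi_+$,
$$\psi_1=w^{-1/2}\big[c_2e^{-\mu\xi}(1+o(1))+c_3e^{\mu\xi}(1+o(1))\big],\qquad c_2c_3\ne0 .$$

Fix $z\in\Xi_+$. Then $2\mu\,\xi(\tilde b)=2\nu\,\xi(b)+\text{const}+o(1)$. By (24), for large $|\nu|$ the zeros of $I_0$ as a function of $\nu$ are the zeros of a holomorphic function
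$$e^{2\nu\xi}-c+o(1),\qquad c\ne0 .$$
The main term vanishes at $\nu_n=(\log c+2\pi in)/(2\xi)$. Since $\operatorname{Im}\xi>0$ on $\Xi_+$, we have $\operatorname{Re}\nu_n\to+\infty$ as $n\to+\infty$. By Rouché's theorem, $I_0$ has a zero near $\nu_n$ for all large $n$.

At such a zero $I_1\ne0$, since otherwise the linear differential system (21) would force $I_0\equiv0$ in $b$. In the moment–cumulant formula for $\langle R;\dots;R\rangle$, the term $(-1)^{k-1}(k-1)!\,(I_1/I_0)^k$ then has a pole of strictly higher order than every other term. So $K_k$ has a pole there. ∎
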